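\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Centrally symmetric tilings of hexagons with holes]{Centrally symmetric tilings of hexagons with holes: hourglasses and the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of centrally symmetric lozenge tilings of a hexagon with an hourglass (a non-convex centrally symmetric hexagon) removed from its center is a product of two MacMahon numbers. This six-parameter formula contains Ciucu's formulas for bowties, Eisenk\"olbl's for slits, and Stanley's for self-complementary plane partitions. We then treat arbitrary holes, by inverting the Kasteleyn matrix of self-complementary plane partitions. For every fixed centrally symmetric set of holes, the number of centrally symmetric tilings of a large hexagon is a product of two MacMahon numbers times a rational function of the side-lengths.
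\end{abstract}

\maketitle

\section{Introduction}

Let $H_{x,y,z}$ be the hexagon on the triangular lattice with sides $x,y,z,x,y,z$, clockwise from the top. By MacMahon's theorem \cite{MacM}, it has
\begin{equation}
P(x,y,z)=\prod_{i=1}^x\prod_{j=1}^y\prod_{k=1}^z \frac{i+j+k-1}{i+j+k-2}
\label{eaa}
\end{equation}
lozenge tilings. The centrally symmetric ones correspond to self-complementary plane partitions, and Stanley \cite{Sta} proved that when they exist, their number is a product of two values of $P$.

Several extensions to hexagons with holes are known. Eisenk\"olbl \cite{Eis} found product formulas when the hole is a slit, a slit with a unit triangle at each end, or a strip of width one. In his work on the symmetry classes of shamrocks, Ciucu \cite{C1} used a variant of graphical condensation to obtain product formulas when the hole is a bowtie, with lobes that touch or are one unit apart. He extended these to ferns (chains of triangles) in \cite{C2}. The shuffling theorem of Lai \cite{Lai} and Byun \cite{Byun} gives the ratio of the counts for two regions that differ by flipping triangles across a lattice line through the center. All these holes can be created by removing unit triangles and placing barriers along a single line or strip of the lattice.

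This paper goes further in two steps. First we give a product formula for a three-parameter family of holes, which in general cannot be created in that way (Theorem~\ref{tba}), together with a multivariate refinement (Theorem~\ref{tbb}). Then we remove all restrictions on the shape, number and position of the holes. Theorem~\ref{tbc} is an exact Pfaffian formula, and Theorem~\ref{tbd} says that for any fixed holes the answer is a product times a rational function. Some such factor is needed: an irreducible quadratic appears already when the hole is a unit hexagon.

For the first step we follow Stanley and Eisenk\"olbl in expanding a product of two Schur functions of rectangular shape. For the second we use Kasteleyn's method \cite{Kas} on the quotient graph, as Kuperberg did in \cite{Kup}, and we find the inverse of the Kasteleyn matrix. Double contour integrals of a related kind are known for tilings with no symmetry imposed \cite{Pet,DK}. Ayyer and Chhita \cite{AC} found the inverse for totally symmetric self-complementary plane partitions (see \cite{ABC} for its use in rationality questions). We know of no earlier formula in the self-complementary case.

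\section{Statement of main results}

We write $\M_\odot(R)$ for the number of centrally symmetric tilings of a region $R$, and $O$ for the center of $H=H_{x,y,z}$. Let $\bx,\by,\bz$ be the unit vectors in the polar directions $0$, $-\pi/3$, $-2\pi/3$. The sides of $H$ are then $x\bx,y\by,z\bz,-x\bx,-y\by,-z\bz$.

Let $k_1,k_2,k_3$ be non-negative integers with $k_3\geq\min(k_1,k_2)$. The \emph{hourglass} with these side-lengths is bounded by the contour centered at $O$ with consecutive sides
\[
k_2\by,\quad k_1\bx,\quad k_3\bz,\quad -k_2\by,\quad -k_1\bx,\quad -k_3\bz .
\]
If $k_3\geq k_2$, it consists of a parallelogram with sides $(k_1+k_2)\bx$ and $(k_3-k_2)\bz$, an up-pointing triangle of side $k_2$ standing on the left end of its top side, and the image of this triangle through $O$. The case $k_3\geq k_1$ is obtained from this one by the reflection that exchanges $\bx$ and $\by$. A segment traversed twice by the contour is a slit, which no lozenge may cross. Let $HG_{x,y,z}(k_1,k_2,k_3)$ be the region obtained by removing the hourglass from $H$.

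\begin{theo}
\label{tba}
Let $a,b,c,k_1,k_2,k_3$ be non-negative integers with $k_3\geq\min(k_1,k_2)$, and set $x=2a+k_1$, $y=2b+k_2$, $z=2c+k_3$. Then
\begin{equation}
\M_\odot(HG_{x,y,z}(k_1,k_2,k_3))=P(a+k_1,b+k_2,c)\,P(a,b,c+k_3).
\label{eba}
\end{equation}
\end{theo}

\begin{rem}
The bowtie region $B_{x,y,z,k}$ of \cite[Theorem 4]{C1} is the case $k_1=k_2=k_3=k$, so
\[
\M_\odot(B_{x,y,z,k})=P\left(\tfrac{x+k}2,\tfrac{y+k}2,\tfrac{z-k}2\right)P\left(\tfrac{x-k}2,\tfrac{y-k}2,\tfrac{z+k}2\right).
\]
Up to forced lozenges, the two parts of \cite[Theorem 5]{C1} concern the hourglasses $(k,k+1,k)$ and $(k+1,k,k+1)$. In the holes of \cite{Eis}, two of the $k_i$ are at most 1. Setting $k_1=0$ gives a formula for an arbitrary parallelogram.
\end{rem}

\begin{rem}
If $k_1\leq k_2=k_3$, the hourglass is, up to forced lozenges, a rhombus with a triangle of side $k_1$ attached at each obtuse corner. The shuffling theorem \cite{Lai,Byun} gives the factor by which $\M_\odot$ changes when these triangles are replaced by a fern of the same width and its image. Hence \eqref{eba} also yields product formulas for a rhombus of any size with two ferns attached. The rhombus of side 0 gives the fern-cored hexagons of \cite{C2}.
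\end{rem}

Suppose $k_3\geq k_2$, and set $n=b+c+k_2$ and $d=k_3-k_2$. Then $H$ has $2n+d$ horizontal rows, which we number from the top. Give weight $X_i$ to a lozenge with sides $\bx,\by$ in row $i$ if $i\leq n$, or if $n<i\leq n+d$ and the lozenge is to the left of the hole. Give weight 1 to all other lozenges. We write $(g^p)$ for the partition with $p$ parts equal to $g$.

\begin{theo}
\label{tbb}
The total weight of the centrally symmetric tilings of the region $HG_{x,y,z}(k_1,k_2,k_3)$ is the product of Schur functions
\[
s_{((a+k_1)^{b+k_2})}(X_1,\dots,X_n)\;s_{(a^b)}(X_1,\dots,X_{n+d}).
\]
\end{theo}

We now turn to arbitrary holes. From here on $x,y,z\geq1$, and $K$ is a centrally symmetric union of unit triangles of $H$. Choose $\alpha,\alpha'\in\Z^3$ so that $\alpha+\alpha'=(x,y,z)$ and $\alpha-\alpha'$ is a permutation of
\begin{equation}
(0,0,0),\qquad(1,0,0),\qquad(1,0,-1)\qquad\text{or}\qquad(1,1,-1).
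\label{ebb}
\end{equation}
We fix the difference $\alpha-\alpha'$ once for each parity class of $(x,y,z)$, and set
\[
S=P(\alpha)P(\alpha').
\]
In the first three cases $S=\M_\odot(H)$, and in the fourth $S$ counts the symmetric tilings of $H$ with a unit bowtie removed.

\medskip
\emph{Coordinates.} Indices $p,q,r$ are read modulo 3, $|u|$ is the sum of the coordinates of $u$, $e_p$ is the $p$th unit vector, and $\one=(1,1,1)$. Let $m=(y+z,z+x,x+y)$, and realize $H$ as the set of $\eta\in\mathbb R^3$ with $|\eta|=x+y+z$ and $0\leq\eta_p\leq m_p$. Label each unit triangle by the integer parts of the coordinates of its centroid. The labels have sum $x+y+z-2$ (\emph{black} triangles) or $x+y+z-1$ (\emph{white} triangles). The neighbors of a white triangle $w$ are the $w-e_p$, and the image of $u$ through $O$ is $u^*=m-\one-u$. Let $B$ be the set of black triangles of $H$.

Put $N=|\alpha|$ and $\theta=N\one-\alpha$. Define $N',\theta'$ likewise from $\alpha'$, and let $h_p=\min(\theta_p,\theta'_p)$. Then $\theta+\theta'=m$. In the first case of \eqref{ebb} we have $|h|=x+y+z$, and in the other three $h$ is a white triangle touching $O$. Call a triangle $u$ \emph{$r$-low} if $u_r<h_r$. Every triangle other than $h$ is $r$-low for some $r$. Let $K_0$ be empty in the first two cases, and $K_0=h\cup h^*$ in the last two, where it is the central lozenge or a unit bowtie.

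\medskip
\emph{The matrix $A$.} The lines $\eta_p=m_p/2$ cut the plane into six sectors, and contain no centroid. Let $L(u)$ be the set of $p$ such that $\eta_p<m_p/2$ at the centroid of $u$. This set has one or two elements, it identifies the sector of $u$, and it contains $r$ if $u$ is $r$-low. Put $\tau(u)=1$ if it has one element, and $\tau(u)=-1$ otherwise. For $r\in L(u)$, put $\varepsilon_r(u)=-1$ if $r-1\in L(u)$, and $\varepsilon_r(u)=1$ otherwise.

Mark the three rays that separate a sector $\{r-1,r\}$ from the sector $\{r\}$. For adjacent triangles $w$ and $v$, let $\sigma(w,v)=(-1)^j$, where $j$ is the number of marked rays crossed by the segment joining their centroids. Put $\sigma(w,v)=0$ if they are not adjacent, or if they form a lozenge centered at $O$. Define
\[
A(u,v)=\tau(u)\,\sigma(u^*,v),\qquad u,v\in B.
\]

\emph{The matrix $C$.} Let $t=(t_1,t_2,t_3)$ and $s=(s_1,s_2,s_3)$ be variables with $|t|=|s|=0$, and write $t^u=t_1^{u_1}t_2^{u_2}t_3^{u_3}$. The bracket $[t,s]=t_ps_{p+1}-t_{p+1}s_p$ does not depend on $p$. If $F(t)$ is rational and homogeneous of degree $-2$, let $\Res_p^tF$ be the coefficient of $\xi^{-1}$ in $F$ in the chart
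\begin{equation}
(t_p,t_{p+1},t_{p+2})=(\xi,1,-1-\xi).
\label{ebc}
\end{equation}
This is the residue at $t_p=0$ of the form $F\cdot(t_2\,dt_1-t_1\,dt_2)$ on the projective line. With $T=N!/(\alpha_1!\,\alpha_2!\,\alpha_3!)$, define the polynomials
\begin{align*}
Y_p^{(i)}(t)&=\Res_p^s\frac{[t,s]^N s_i}{s^{\alpha+\one}},\\
J_{pq}(t,s)&=\frac{(-1)^{N+1}}{T}\left(Y_p^{(2)}(t)Y_q^{(1)}(s)-Y_p^{(1)}(t)Y_q^{(2)}(s)\right),
\end{align*}
and define $T'$, $Y'$, $J'$ likewise from $\alpha'$. Set
\[
G_{rr'}(t,s)=\sum J_{pp'}(t,s)J'_{qq'}(t,s),
\]
where the sum has four terms, one for each choice with $\{p,q,r\}=\{p',q',r'\}=\{1,2,3\}$.

For black triangles $u,v$ put $f=m-u-v-2\cdot\one$, so that $|f|=-2$. Let
\[
\varphi_p=(-1)^{f_p}\binom{f_p}{-1-f_{p+1}}\quad\text{if $f_{p+1},f_{p+2}<0$},\qquad \varphi_p=0\quad\text{otherwise},
\]
and let $c_{rr}=0$, $c_{r+1,r}=\varphi_{r+2}$, $c_{r,r+1}=-\varphi_{r+2}$. Finally, if $u$ is $r$-low and $v$ is $r'$-low, set
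\begin{equation}
C(u,v)=\varepsilon_r(u)\,\varepsilon_{r'}(v)\left(c_{rr'}+\frac14\Res^s_{r'}\Res^t_r\frac{G_{rr'}(t,s)}{[t,s]\,t^{u+\one}s^{v+\one}}\right).
\label{ebd}
\end{equation}
For a set $I$ of black triangles, $A_I$ and $C_I$ denote the principal submatrices indexed by $I$.

\begin{theo}
\label{tbc}
{\rm(a)} The number $C(u,v)$ does not depend on the choice of $r$ and $r'$. For $V=B\setminus K_0$ we have $|\Pf A_V|=S$ and $A_V^{-1}=C_V$.

{\rm(b)} Suppose that $K\supseteq K_0$, that the set $I$ of black triangles of $K\setminus K_0$ has even size, and that every connected component of the closed set $K$ not containing $O$ has an even number of unit triangles. Then
\[
\M_\odot(H\setminus K)=S\,|\Pf C_I|.
\]

{\rm(c)} For arbitrary $K$ there are integers $n_I$, constructed in Section~4, such that
\begin{equation}
\M_\odot(H\setminus K)=S\,\Big|\sum_I n_I\Pf C_I\Big|.
\label{ebe}
\end{equation}
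If $K$ is fixed relative to $O$, the same finite sum serves for all sufficiently large hexagons in a parity class.
\end{theo}

For instance, if $x,y,z,k$ are even, part (b) allows the two lobes of a bowtie of size $k$ to be moved to any pair of disjoint symmetric positions. A lobe can be replaced by the $k$ unit triangles along one of its sides, so the answer is $S$ times a Pfaffian of order $k$, up to sign.

\begin{theo}
\label{tbd}
Fix the parities of $x,y,z$, and fix a finite centrally symmetric union $K$ of unit triangles, positioned relative to $O$. There is a rational function $R_K\in\mathbb Q(x,y,z)$ such that
\[
\M_\odot(H_{x,y,z}\setminus K)=R_K(x,y,z)\,P(\alpha)P(\alpha')
\]
for all sufficiently large $x,y,z$ of these parities. The denominator of $R_K$ is a product of linear factors. If $x,y,z$ are even, these have the form $x+y+j$, $y+z+j$ or $z+x+j$, with $j\in\Z$.
\end{theo}

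The proof is effective: it computes $R_K$ by finitely many coefficient extractions.

\begin{cor}
\label{cba}
In a uniformly random self-complementary plane partition, the probability of any fixed pattern of lozenges, positioned relative to the center, is a rational function of $x,y,z$ for large sides in a given parity class. If the sides grow in arithmetic progressions within this class, the probability converges to a rational number.
\end{cor}

\begin{rem}
Without the symmetry condition, the probability of a lozenge near the center is in general not rational in the side-lengths. By Krattenthaler's $1/3$-phenomenon, proved by Sch\"onfelder \cite{Sch}, the probability in $H_{x+2n,y+2n,z+2n}$ equals $1/3$ plus a rational multiple of $\binom{2n}{n}^3/\binom{6n+2}{3n+1}$ for large $n$.
\end{rem}

\begin{rem}
Let $x=2a+1$, $y=2b+1$, $z=2c+1\geq3$, and let $K$ be the unit hexagon centered at $O$. Consider a symmetric tiling of $B_{x,y,z,1}$, and the two triangles of $K$ on one side of the bowtie. Either they form a lozenge, or the lozenges covering them are forced and enlarge the hole to the hourglass $(1,1,3)$. So by Theorem~\ref{tba},
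\begin{align*}
\M_\odot(H\setminus K)&=P(a+1,b+1,c)P(a,b,c+1)-P(a+1,b+1,c-1)P(a,b,c+2)\\
&=\frac{xy+yz+zx+1}{(x+z)(y+z)}\,P(a+1,b+1,c)P(a,b,c+1).
\end{align*}
The quadratic is irreducible. Thus the numerator of $R_K$ need not split into linear factors, and Theorem~\ref{tba} has no product analogue covering all convex hexagonal holes.
\end{rem}

\section{Proof of Theorems \ref{tba} and \ref{tbb}}

We use standard facts on symmetric functions from \cite[Chapter I]{Mac}. For $\pi\subseteq(b^a)$, let $\pi^c=(b-\pi_a,\dots,b-\pi_1)$, and recall that $s_{(b^a)/\pi}=s_{\pi^c}$. The next lemma is a variant of the expansions of Okada \cite{Oka} and of Ishikawa, Okada, Tagawa and Zeng \cite[Section 7]{IOTZ}; see also \cite{Eis}. We include a short proof.

\begin{lem}
\label{lca}
Let $g\geq b$ and $p\geq a$. For $\pi,\rho\subseteq(b^a)$ put
\[
\lambda(\pi,\rho)=(g+\pi_1,\dots,g+\pi_a,\;g^{p-a},\;\rho_1,\dots,\rho_a).
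\]
Then for any two sets of variables $X$ and $Z$,
\begin{equation}
s_{(g^p)}(X)\,s_{(b^a)}(X,Z)=\sum_{\pi,\rho\subseteq(b^a)}s_{\lambda(\pi,\rho)}(X)\,s_{\pi^c/\rho}(Z).
\label{eca}
\end{equation}
\end{lem}

\begin{proof}
The coefficient of $s_\lambda(X)$ on the left is
\[
\sum_{\mu\subseteq(b^a)}\langle s_{\lambda/(g^p)},s_\mu\rangle\,s_{(b^a)/\mu}(Z).
\]
It vanishes unless $\lambda/(g^p)$ has rows of length at most $b$ and columns of length at most $a$, that is, unless $\lambda=\lambda(\pi,\rho)$ for some $\pi,\rho$. In that case the skew shape consists of copies of $\pi$ and $\rho$ sharing no row or column, so $s_{\lambda/(g^p)}=s_\pi s_\rho$. The coefficient is then obtained by applying the adjoint of multiplication by $s_\pi s_\rho$ to $s_{(b^a)}$. This gives $s_{\pi^c/\rho}$.
\end{proof}

\emph{Proof of Theorem \ref{tbb}.} Encode a tiling by the non-intersecting paths of lozenges that cross horizontal unit segments. Each step of a path is $\by$ or $\bz$. There are $x$ paths starting on the top side of $H$, which we number from right to left. Of these, $k_1$ end on the upper horizontal side of the hourglass, at the bottom of row $n$. The other $2a$ pass the hole and reach the bottom of $H$. Another $k_1$ paths run from the lower horizontal side of the hourglass to the bottom of $H$.

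In a symmetric tiling, $a$ paths pass on each side of the hole. For $i\leq a$, path $x+1-i$ is the image of path $i$, and each has $y$ steps $\by$ in total. So the tiling is determined by the first $n$ steps of all $x$ paths, together with the next $d$ steps of the $a$ leftmost ones.

Let $\lambda_i$ be the number of steps $\by$ among the first $n$ steps of path $i$. Measured from the left end of the top side of $H$, the top vertex of the hourglass is at $o=a\bx+b\by+c\bz$. Hence the $k_1$ middle paths have $\lambda_i=b+k_2$, the paths on the right have $b+k_2\leq\lambda_i\leq y$, and those on the left have $\lambda_i\leq b$. Thus $\lambda=\lambda(\pi,\rho)$, with $g=b+k_2$ and $p=a+k_1$. By symmetry, path $x+1-i$ has $y-\lambda_i=b-\pi_i$ steps $\by$ among its first $n+d$ steps. So across the $d$ middle rows, the partition that records the left paths grows from $\rho$ to $\pi^c$.

Conversely, any non-intersecting paths with these data avoid the hole. Indeed, in their first $n+d$ steps the left paths make at most $b$ steps $\by$, so they stay to the left of the line through $o$ in direction $\bz$. In their first $n$ steps the other paths make at most $c$ steps $\bz$, so they stay to the right of the line through $o$ in direction $\by$. Together with their images, the paths therefore define a symmetric tiling.

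Non-intersection means that each row adds a vertical strip to the partition recording the steps $\by$. The total weight is thus
\[
\sum_{\pi,\rho}s_{\lambda(\pi,\rho)'}(X_1,\dots,X_n)\,s_{(\pi^c/\rho)'}(X_{n+1},\dots,X_{n+d}),
\]
where primes denote conjugate shapes. Applying the involution $s_\mu\mapsto s_{\mu'}$ to \eqref{eca}, in both sets of variables, evaluates this sum as claimed. \hfill$\square$

\medskip
\emph{Proof of Theorem \ref{tba}.} After a reflection we may assume $k_3\geq k_2$. Set all $X_i=1$ in Theorem~\ref{tbb}, and use the fact that $s_{(a^b)}(1,\dots,1)$, with $b+c$ arguments, equals $P(a,b,c)$. \hfill$\square$

\section{Proof of Theorem \ref{tbc}}

The matrix $A$ is skew-symmetric. Indeed, suppose the segment from $u^*$ to $v$ crosses $j$ of the six rays. The half-turn exchanges marked and unmarked rays, so $\sigma(u^*,v)\sigma(v^*,u)=(-1)^j$. Since $\tau$ alternates from sector to sector and $\tau(u)=-\tau(u^*)$, we have $\tau(u)\tau(v)=-(-1)^j$.

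Let $Q$ be the graph on $B$ whose edges are the pairs $uv$ with $A(u,v)\neq0$. Its perfect matchings correspond to the symmetric tilings that have no lozenge centered at $O$. If $H\setminus K$ contains such a lozenge, a symmetric tiling uses it exactly when $|B\setminus K|$ is odd, and in that case we add it to $K$. With this convention, $\M_\odot(H\setminus K)$ is the number of perfect matchings of $Q\setminus K$.

\begin{lem}
\label{lda}
By changing the signs of finitely many entries of $A_{B\setminus K}$, in a way that can be kept fixed as $H$ grows, one obtains a skew-symmetric matrix $A^K$ whose Pfaffian has all its non-zero terms of the same sign. If every component of $K$ not containing $O$ has an even number of triangles, no changes are needed.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_{2k}$ be a cycle in the superposition of two perfect matchings of $Q\setminus K$. It contributes $-\prod_i A(v_i,v_{i+1})$ to the ratio of the corresponding terms of $\Pf A_{B\setminus K}$. The cycle lifts to the cycle $\gamma=(v_1^*,v_2,v_3^*,\dots,v_{2k})$ of the hexagonal lattice, which is disjoint from its image $\gamma^*$. If $\gamma$ surrounded $O$, then $\gamma$ and $\gamma^*$ would be nested and congruent, which is impossible. So $\gamma$ crosses each ray an even number of times, and the product of $\sigma$ along it is 1. For odd $i$ we have
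\[
A(v_{i-1},v_i)A(v_i,v_{i+1})=-\sigma(v_i^*,v_{i-1})\,\sigma(v_i^*,v_{i+1}),
\]
so the contribution of the cycle is $(-1)^{k+1}$.

By Euler's formula, $k+1$ has the parity of the number of vertices inside $\gamma$. Those that are not in $K$ are matched among themselves. Hence the contribution is $(-1)^j$, where $j$ is the number of triangles of $K$ inside $\gamma$. Each component of $K$ lies on one side of $\gamma$, and a component containing $O$ lies outside. This proves the second assertion.

In general, draw a generic curve in $H$ from each black triangle of $K$ to $O$, and draw also its image. Change the sign of $A(u,v)$ once for each crossing of the edge $u^*v$ with these curves. This preserves skew-symmetry and multiplies the contribution of $\gamma$ by $(-1)^j$.
\end{proof}

Lemma~\ref{lda} shows that $|\Pf A_V|$ is the number of perfect matchings of $Q\setminus K_0$. In the four cases of \eqref{ebb} these correspond, up to a symmetry of the lattice, to the symmetric tilings around the hourglasses $(0,0,0)$, $(1,0,0)$, $(1,0,1)$ and $(1,1,1)$. So $|\Pf A_V|=S$ by Theorem~\ref{tba}.

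Next we record the expansions of the $Y$'s in the chart \eqref{ebc}. Let $\delta\in\{0,1\}$. Expanding $[t,s]^N=(\xi s_{p+1}-s_p)^N$ and taking residues gives
\begin{align}
[\xi^{\theta_p+j}]\,Y_p^{(p+\delta)}&=(-1)^{\alpha_p+\alpha_{p+2}+\delta}\binom{N}{\theta_p+j}\binom{\alpha_{p+2}+j+\delta-1}{j+\delta-1},
\label{eda}\\
[\xi^{j}]\,Y_{p+2}^{(p+\delta)}&=(-1)^{\alpha_p+\delta+1}\binom Nj\binom{\theta_p-j-\delta}{\alpha_{p+2}},
\label{edb}
\end{align}
where a binomial coefficient with negative lower index is zero. In particular $t_p^{\theta_p}$ divides $Y_p^{(i)}$. The residue theorem gives $\sum_pY_p^{(i)}=0$, and clearly $\sum_iY_p^{(i)}=0$.

\begin{lem}
\label{ldb}
Let $\{p,q,r\}=\{1,2,3\}$. Then:
\begin{itemize}
\item[(i)] $G_{rr'}(t,s)=G_{r'r}(s,t)$;
\item[(ii)] $G_{rr'}$ is divisible by $t_q^{h_q}$, and $G_{rr'}+G_{qr'}$ is divisible by $t_p^{m_p}$;
\item[(iii)] $G_{rr'}(t,t)$ equals $-2t^m$ if $r=r'$, and $2t^m$ otherwise.
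\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from $J_{pq}(t,s)=-J_{qp}(s,t)$. Each term of $G_{rr'}$ has a factor $J_{qp'}$ or $J'_{qq'}$, and so is divisible by $t_q^{h_q}$. Since $J$ and $J'$ have zero column sums,
\[
G_{rr'}+G_{qr'}=-2\sum_{(p',q')}J_{pp'}J'_{pq'},
\]
which is divisible by $t_p^{\theta_p+\theta'_p}$. This proves (ii).

The matrix $J(t,t)$ is skew-symmetric with zero row sums, so $J_{12}=J_{23}=J_{31}$ at $s=t$. This polynomial has degree $2N=|\theta|$ and is divisible by $t^\theta$, so it is a constant multiple of $t^\theta$. By \eqref{eda} and \eqref{edb} with $p=1$, the leading term of $J_{13}(t,t)$ is $-(-1)^{\theta_3}\xi^{\theta_1}$. Hence $J_{p,p+1}(t,t)=t^\theta$, and likewise $J'_{p,p+1}(t,t)=t^{\theta'}$. Substituting in the definition of $G_{rr'}$ gives (iii).
\end{proof}

\emph{Proof of Theorem \ref{tbc}.} Let $F_{rr'}(u,v)$ be the expression in parentheses in \eqref{ebd}. We consider it for every $r$-low black triangle $u$ of the plane and every $r'$-low $v\in B$. Note that
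\begin{equation}
f_r\geq m_r-2h_r\geq0\qquad\text{if $u$ and $v$ are both $r$-low.}
\label{edc}
\end{equation}
Also, by the residue theorem,
\begin{equation}
\Res_p t^f=\varphi_{p-1}-\varphi_{p+1}=c_{p+1,p}+c_{p+2,p}.
\label{edd}
\end{equation}

\emph{Step 1: skew-symmetry.} For $r\neq r'$ the two residues in \eqref{ebd} commute. For $r=r'$, exchanging them changes the double residue by $\pm\Res_r\big(G_{rr}(t,t)\,t^{-u-v-2\cdot\one}\big)$. This is a multiple of $\Res_r t^f$, which vanishes by \eqref{edc}. So Lemma~\ref{ldb}(i) gives $F_{rr'}(u,v)=-F_{r'r}(v,u)$ for $u,v\in B$.

\smallskip
\emph{Step 2: independence of $r$.} Let $\{p,q,r\}=\{1,2,3\}$, and suppose $u$ is both $q$-low and $r$-low, with $u_p<m_p$. We claim that
\begin{equation}
F_{rr'}(u,v)+F_{qr'}(u,v)=0.
\label{ede}
\end{equation}
By Lemma~\ref{ldb}(ii), the integrand of $F_{rr'}$ has no pole at $t_q=0$, that of $F_{qr'}$ has none at $t_r=0$, and their sum has none at $t_p=0$. The two residues in $t$ therefore add up to minus the residue of the sum at $t=s$. By Lemma~\ref{ldb}(iii), the two integral terms of \eqref{ede} add up to $-\Res_ps^f$ if $r'=p$, and to 0 otherwise. If $r'=p$, the claim follows from \eqref{edd}. If $r'\neq p$, then $c_{rr'}+c_{qr'}=\pm\varphi_p$, and this is zero because $f_{r'}\geq0$ by \eqref{edc}.

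Since $\varepsilon_q(u)=-\varepsilon_r(u)$, it follows that $C(u,v)$ does not depend on $r$. By Step~1, it does not depend on $r'$ either, and $C$ is skew-symmetric.

\smallskip
\emph{Step 3: the boundary.} We have $F_{rr'}(u,v)=0$ if $u$ is a black triangle outside $H$, adjacent to an $r$-low white triangle of $H$. Indeed, such a $u$ has one coordinate equal to $-1$, and satisfies $u_p<m_p$ for all $p$. If $u_r=-1$, the integrand has no pole at $t_r=0$, and $c_{rr'}=0$ because $f_r=m_r-1-v_r\geq0$. If $u_q=-1$ with $q\neq r$, then $u$ is also $q$-low, and \eqref{ede} reduces this case to the previous one.

\smallskip
\emph{Step 4: the product $AC$.} Let $u\in B$ with $w=u^*\neq h$, and choose $r$ so that $w$ is $r$-low. The three neighbors of $w$ are $r$-low as well, and $\sigma(w,w-e_i)=\varepsilon_r(w)\varepsilon_r(w-e_i)$. By Step~3,
\[
(AC)(u,v)=\tau(u)\,\varepsilon_r(w)\,\varepsilon_{r'}(v)\sum_{i=1}^3F_{rr'}(w-e_i,v).
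\]
The integral terms cancel in this sum, because $t_1+t_2+t_3=0$. By Pascal's rule, $\sum_i\varphi_p(w-e_i,v)$ is 1 if $w=v^*$, and 0 otherwise. So $(AC)(u,v)=0$ for $u\neq v$.

If $u=v$, then $L(u)$ and $L(w)$ are complementary, so $r\neq r'$. The sum is $\kappa=-1$ if $r'=r+1$, and $\kappa=1$ if $r'=r-1$. When $L(u)=\{r'\}$ we have $\tau(u)=\varepsilon_{r'}(u)=1$ and $\varepsilon_r(w)=\kappa$. When $L(w)=\{r\}$ we have $\tau(u)=-1$, $\varepsilon_r(w)=1$ and $\varepsilon_{r'}(u)=-\kappa$. In both cases $(AC)(u,u)=1$.

\smallskip
\emph{Step 5: proof of {\rm(a)}.} Let $\widehat C$ be $A_V^{-1}$, extended by zeros to $B\times B$. Both $AC$ and $A\widehat C$ agree with the identity matrix in all rows except possibly the one indexed by $h^*$. The corresponding rows of $A$ are linearly independent, as $A_V$ is invertible. So $C-\widehat C$ has rank at most 1. Being skew-symmetric, it is zero.

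\smallskip
\emph{Step 6: proof of {\rm(b)} and {\rm(c)}.} Jacobi's identity for complementary Pfaffians states that
\begin{equation}
\Pf A_{V\setminus I}=\pm\Pf A_V\cdot\Pf C_I
\label{edf}
\end{equation}
for $I\subseteq V$ of even size, with a sign that depends only on the positions of the elements of $I$ in the ordering of $V$. Together with Lemma~\ref{lda}, this proves (b).

For (c), let $A^\circ$ be obtained from $A$ by replacing the row and column of the black triangle of $K_0$, if there is one, by zeros. Let $E=A^K-A^\circ_{B\setminus K}$. Let $D\subseteq B$ consist of the black triangles of $K\cup K_0$ and the indices of the non-zero entries of $E$. Both $D$ and $E_{D\setminus K}$ are the same for all large $H$. List the elements of $D$ first in the ordering of $B$. The expansion of the Pfaffian of a sum gives
\[
\Pf A^K=\sum_{U\subseteq D\setminus K}\pm\Pf E_U\cdot\Pf A^\circ_{B\setminus(K\cup U)},
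\]
with signs that depend only on positions in $D$. The last factor is zero unless $K\cup U$ contains the black triangle of $K_0$, and in that case it is given by \eqref{edf}. We obtain
\begin{equation}
\frac{\Pf A^K}{\Pf A_V}=\sum_{I\subseteq D}n_I\Pf C_I,
\label{edg}
\end{equation}
where $n_I=\pm\Pf E_U$ for $I=(K\cup U)\cap V$, and all other $n_I$ are zero. By Lemma~\ref{lda}, this proves \eqref{ebe}. \hfill$\square$

\section{Proof of Theorem \ref{tbd} and Corollary \ref{cba}}

Fix a parity class. Let $\mathcal R$ be the ring of rational functions over $\mathbb Q$ whose denominators are products of factors $\ell+j$, where $j\in\Z$ and $\ell$ is one of
\[
x+y,\quad y+z,\quad z+x,\quad x,\quad y,\quad z,\quad x+y+z.
\]
If $x,y,z$ are even, we allow only the first three. We say that a quantity \emph{lies in $\mathcal R$} if it agrees with an element of $\mathcal R$ for all sufficiently large $x,y,z$ in the class. Replacing $\alpha$ by $\alpha'$ in one of the factorials $\alpha_p!$, $\theta_p!$, $N!$ multiplies it by a unit of $\mathcal R$; in the even class it changes nothing.

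\begin{lem}
\label{lea}
If $u$ and $v$ are fixed relative to $O$, then $C(u,v)$ lies in $\mathcal R$.
\end{lem}

\begin{proof}
The vectors $u-h$, $v-h$ and $f$ are constant, hence so are $c_{rr'}$ and the signs in \eqref{ebd}. Apply the residue theorem to the double residue, first in $t$ and then in $s$. The pole at $t=s$ contributes $\pm2\Res_{r'}s^f$, a constant. What remains is the sum over $p\neq r$ and $p'\neq r'$ of
\begin{equation}
\Res^s_{p'}\Res^t_p\frac{G_{rr'}(t,s)}{[t,s]\,t^{u+\one}s^{v+\one}}.
\label{eea}
\end{equation}

Let $\{p,q,r\}=\{1,2,3\}$. By its definition, $G_{rr'}$ is $(-1)^{N+N'}/(TT')$ times a signed sum of four products $\Phi_r(t)\Phi_{r'}(s)$. Here $\Phi_r=Y_pY'_q+Y_qY'_p$, with some superscript attached to $Y$ and some superscript attached to $Y'$. In the chart \eqref{ebc}, $\Phi_r$ is divisible by $\xi^{h_p}$. Since $Y_{p+1}=-Y_p-Y_{p+2}$, and likewise for $Y'$, we also have
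\[
\Phi_r\equiv\pm(Y_pY'_{p+2}+Y_{p+2}Y'_p)\pmod{\xi^{m_p}}.
\]

Fix $j$. By \eqref{eda} and \eqref{edb}, for any superscript,
\[
[\xi^{\theta_p+j}]\,Y_p\in(-1)^{\alpha_p+\alpha_{p+2}}\binom N{\alpha_p}\mathcal R,
\qquad
[\xi^j]\,Y_{p+2}\in(-1)^{\alpha_p}\binom{\theta_p}{\alpha_{p+1}}\mathcal R,
\]
and the only denominators that occur here have the form $\theta_p+i$. The product of these two binomial coefficients is $T$. For large sides we have $h_p+j<m_p$, so the coefficient of $\xi^{h_p+j}$ in $\Phi_r$ lies in $(-1)^{\alpha_{p+2}}T\mathcal R$. Furthermore,
\[
t^{-u-\one}=(-1)^{u_{p+2}+1}\,\xi^{-u_p-1}(1+\xi)^{-u_{p+2}-1},
\]
and $u_{p+2}-\alpha_p-\alpha_{p+1}$ is constant. Hence $\Phi_r(t)\,t^{-u-\one}$ is a Laurent series in $\xi$ with a pole of bounded order, and each of its coefficients lies in $(-1)^NT\mathcal R$. The same holds for $\Phi_{r'}(s)\,s^{-v-\one}$ at $s_{p'}=0$.

The iterated Laurent expansion of $1/[t,s]$ does not depend on $x,y,z$. So \eqref{eea} is $(-1)^{N+N'}/(TT')$ times a fixed finite linear combination of products of two such coefficients. Since $N+N'$ has constant parity and $T/T'\in\mathcal R$, it lies in $\mathcal R$.
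\end{proof}

\emph{Proof of Theorem \ref{tbd}.} By Lemma~\ref{lea}, the quantity \eqref{edg} lies in $\mathcal R$. Its absolute value is $\M_\odot(H\setminus K)/S$. It remains to show that it has the same sign for all large hexagons in the class for which it is non-zero.

Any two such hexagons lie in a third one of the same class, so it suffices to compare concentric hexagons $H\subseteq H'$. The shell $H'\setminus H$ has a symmetric tiling, since increasing one side-length by 2 adds two symmetric strips of lozenges. Order the black triangles of the shell last. Adding this tiling to a matching multiplies a term of $\Pf A^K$ and a term of $\Pf A_V$ by the same sign. By Lemma~\ref{lda}, each of these Pfaffians has the sign of any one of its non-zero terms. So their ratio has the same sign for $H$ and $H'$. \hfill$\square$

\medskip
\emph{Proof of Corollary \ref{cba}.} Let $K$ be the union of the lozenges of the pattern and their images. If two of these overlap without coinciding, the probability is 0. Otherwise it is $\M_\odot(H\setminus K)/S=R_K(x,y,z)$. Along arithmetic progressions this is a bounded rational function of one variable with rational coefficients, so it has a rational limit. \hfill$\square$

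\section{Concluding remarks}

We have seen that the bowties of \cite{C1} belong to a three-parameter family of holes for which the number of centrally symmetric tilings is a product of two MacMahon numbers. For every other fixed set of holes, such a product is still the answer for large hexagons, up to a rational factor.

Two questions remain open. We have not determined for which $K$ the numerator of $R_K$ splits into linear factors; in particular, the unit hexagon is the only strictly convex hexagonal hole for which we have shown that it does not. Also, in \eqref{eba} neither box is strictly larger than the other in all three directions. It would be interesting to have a tiling interpretation of $P(a+k_1,b+k_2,c+k_3)P(a,b,c)$ for positive $k_1,k_2,k_3$.

\end{document}
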